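# Long Hyperkination and a Universally Truncated Gravitational Wave Peak in Palatini F(R) Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperkination is a period dominated by a quartic kinetic term of the inflaton. It truncates the peak that kination produces in the primordial gravitational wave spectrum. In Palatini $R+R^2$ gravity, where it was proposed, it lasts only a fraction of an e-fold unless the $R^2$ coupling jumps when inflation ends. We remove this obstruction. For every Palatini $F(R)$ theory with increasing and concave $dF/dR$, we determine the longest hyperkination that can follow inflation, to within a third of an e-fold. It is unbounded exactly when $F$ grows more slowly than $R^2$, and we give explicit models with one field and constant couplings. We also prove that the truncation holds for every non-negative potential with a decelerating post-inflationary history. The bound on the boost depends only on $F$ and the reheating density, and it is optimal within a factor of two. For a freely rolling field we derive the spectrum without assuming sudden transitions. An example with 26–28 e-folds of hyperkination has its knee in the LISA band and satisfies our estimate of the dark radiation bound from inflaton fluctuations.

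**Keywords:** Palatini gravity · Gravitational waves · Kination

## 1 Introduction

Inflation leaves behind a stochastic background of gravitational waves (GWs) [1,2]. If radiation dominates from the end of inflation, this background is nearly flat and too faint for the interferometers now being built. The expansion history before Big Bang Nucleosynthesis (BBN) is, however, largely unknown, and a different history can raise the signal.

The standard example is kination [3], which follows inflation when the potential is of the runaway type [4]. The barotropic parameter is then $w=1$ and the spectrum grows linearly with frequency. A peak that is visible at interferometer frequencies usually carries too much energy at higher frequencies to be compatible with BBN [5]. The fluctuations of the rolling field add to this dark radiation and tighten the constraint [6]. Proposed remedies include a milder stiff era [5], a matter era before kination [7], and a Dirac–Born–Infeld kinetic term that softens the slope [8].

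Sánchez López, Dimopoulos, Karam and Tomberg [9] proposed another remedy. Palatini $R+R^2$ gravity gives the inflaton a quartic kinetic term [10]. While this term dominates, a period they named hyperkination, one has $w=1/3$, and the top of the kination peak is replaced by a plateau. Non-minimally coupled versions were studied in Ref. [11].

Ref. [9] also identified a serious obstacle. The quartic term with coefficient $\alpha$ dominates only at densities above about $1/\alpha$, while the same coefficient keeps the inflationary density below $1/(4\alpha)$. Hyperkination then lasts less than $0.2$ e-folds. The observable spectra of Ref. [9] were obtained by setting this restriction aside, on the grounds that a second field could raise $\alpha$ by many orders of magnitude at the end of inflation. The potential was also neglected after inflation, and the transitions were taken to be instantaneous.

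In this paper we show that neither the jump nor the second field is needed. Inflation takes place at positive curvature and hyperkination at negative curvature. The two density scales are therefore separate properties of $F(R)$, which coincide for a parabola. We find the maximal duration of hyperkination for a broad class of functions $F$, and construct models in which it is as long as one wishes. We then prove that the GW peak is truncated whatever the potential.

Our starting point is the auxiliary field formulation of Dioguardi, Racioppi and Tomberg [12]. They showed that only quadratic growth of $F$ flattens the potential asymptotically, and they met the zero of $dF/dR$ as a boundary of phase space. Such zeros are also known from Palatini bounces [13]. Here the approach to that zero is what produces hyperkination.

Section 2 treats the background, Section 3 the general bound on GWs, and Section 4 the spectrum for a freely rolling field. Section 5 turns to observations and Section 6 concludes. Technical estimates are collected in two appendices. We set $c=\hbar=m_{\rm P}=1$ and use the mostly plus signature. Dots and primes denote derivatives with respect to Einstein frame cosmic and conformal time. Subscripts $R$, $u$, $X$ and $\varphi$ denote derivatives with respect to those variables.

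## 2 Hyperkination

### 2.1 Kinetic terms from Palatini F(R) gravity

We take the Palatini action

$$
S=\int d^4x\sqrt{-g}\left[\tfrac12F(R)-\tfrac12(\partial\varphi)^2-V(\varphi)\right]+S_{\rm r},\qquad V\ge0 . \tag{1}
$$

As in Ref. [9], $S_{\rm r}$ describes traceless radiation, which is separately conserved once it has been produced. We call $F$ *admissible* if it is three times continuously differentiable on an interval $(R_0,\infty)$, with $R_0<0$, and

$$
F(0)=0,\quad F_R(0)=1,\quad F_{RR}>0,\quad F_{RRR}\le0,\quad F_R\to0\ \text{ as }R\to R_0 . \tag{2}
$$

The last condition only fixes the domain, since an increasing concave $F_R$ cannot stay positive for all negative $R$. Two numbers characterise the two ends of the domain:

$$
\alpha\equiv\frac1{2|F(R_0)|},\qquad \alpha_\infty\equiv\lim_{R\to\infty}F_{RR}. \tag{3}
$$

A simple admissible family is

$$
F_n(R)=\frac1{2\alpha}\left[\left(1+\frac{2\alpha R}{n}\right)^n-1\right],\qquad 1<n\le2 . \tag{4}
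$$

For $n=2$ this is $R+\alpha R^2/2$, which gives the minimally coupled Einstein frame action of Ref. [9] with the same $\alpha$. In that case $\alpha_\infty=\alpha$. For every $n<2$ one has $\alpha_\infty=0$.

Three inequalities will be used repeatedly:

$$
F_R-RF_{RR}\ge1, \tag{5a}
$$

$$
F_R^2-2FF_{RR}\ge1, \tag{5b}
$$

$$
|F|\ge\tfrac12|R|\,(1+F_R). \tag{5c}
$$

The left-hand sides of the first two equal one at $R=0$. Their derivatives, $-RF_{RRR}$ and $-2FF_{RRR}$, are non-negative for $R>0$ and non-positive for $R<0$. The third is the trapezoid inequality for the concave function $F_R$. As $R\to R_0$ it gives $|R_0|\le1/\alpha$.

We treat $R$ as an auxiliary field and pass to the Einstein frame metric $F_Rg_{\mu\nu}$ [12]. Write $u=1/F_R$ and let $X=-(\partial\varphi)^2/2$ in the new metric. The theory becomes Einstein gravity with the scalar Lagrangian

$$
P=uX-G(u)-u^2V,\qquad G\equiv\tfrac12u^2(RF_R-F). \tag{6}
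$$

Using $dR/du=-F_R^2/F_{RR}$ and Eq. (5b),

$$
G_u=\frac R2-uF,\qquad G_{uu}=\frac{F_R^2-2FF_{RR}}{2F_{RR}}>0 . \tag{7}
$$

Hence $G\ge0$, with its minimum $G(1)=0$. The auxiliary field obeys

$$
X=G_u+2uV . \tag{8}
$$

The right-hand side increases with $u$ and diverges as $R\to R_0$. By Eq. (5c) it is negative for $R>4V$. Equation (8) therefore has exactly one solution for all $X,V\ge0$, and $P_X=u>0$.

For a homogeneous field, $p=P$ and $\rho=2uX-P$. Equations (6)–(8) give

$$
\begin{aligned}
\rho&=uG_u+G+3u^2V, & p&=u^2\left(V-\tfrac12F\right),\\
\rho+p&=u\dot\varphi^2, & \rho-3p&=R/F_R .
\end{aligned} \tag{9}
$$

In terms of the momentum $\Pi=u\dot\varphi$,

$$
\frac{d}{dt}(a^3\Pi)=-a^3u^2V_\varphi,\qquad 
\rho=\min_u\left[\frac{\Pi^2}{2u}+G+u^2V\right]. \tag{10}
$$

The minimum is correct because the bracket is convex in $u$ and stationary when Eq. (8) holds. The Friedmann equation is $3H^2=\rho+\rho_{\rm r}$. A field at rest has the energy density [12]

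$$
U(V)=\min_u\,[G+u^2V]=\frac{R}{4F_R},\qquad 2F-RF_R=4V . \tag{11}
$$

By Eq. (5a), $R/F_R$ is strictly increasing. Its range is $(-\infty,1/\alpha_\infty)$, so $U\to1/(4\alpha_\infty)$ as $V\to\infty$. The ceiling on inflation is thus set by $\alpha_\infty$.

### 2.2 Kinetic domination

Consider first a freely rolling field, $V=0$. Then $u\ge1$, and both $\rho=uG_u+G$ and $\Pi^2=2u^2G_u$ increase from zero to infinity with $u$. This defines the free-roll pressure $p_F(\rho)\ge\rho/3$ and momentum $\Pi_F(\rho)$. Equation (10) gives $d\ln\Pi_F/d\rho=1/(\rho+p_F)$. We introduce two functions of $\rho$,

$$
y\equiv(\alpha\Pi_F^2)^{1/3},\qquad \theta\equiv\frac{2\rho}{\Pi_F^2},\qquad\text{so that}\qquad \rho=\tfrac12\,y\theta\,\alpha^{-1/3}\Pi_F^{4/3}. \tag{12}
$$

Appendix A shows that, for every admissible $F$,

$$
\frac1{1+y}\le\theta\le\min\left\{1,\frac3{2y}\right\},\qquad \lim_{y\to\infty}y\theta=\frac32 . \tag{13}
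$$

During free rolling $\Pi\propto a^{-3}$. For $y\gg1$ we obtain $\rho\simeq\frac34\alpha^{-1/3}\Pi^{4/3}\propto a^{-4}$, exactly as for $P=\alpha X^2$. For $y\ll1$ we obtain $\rho\simeq\Pi^2/2\propto a^{-6}$. Every admissible theory therefore has hyperkination followed by kination, and the transition is set by $\alpha$.

We now restore the potential.

**Result 1.** *A pair $(\rho,p)$ with $\rho>0$ occurs for some $X,V\ge0$ if and only if*

$$
-\rho\le p\le p_F(\rho)\qquad\text{and}\qquad \alpha_\infty(\rho-3p)<1 . \tag{14}
$$

*In every such state the barotropic parameter $w=p/\rho$ and the sound speed satisfy*

$$
3w-1\le\min\left\{2,\sqrt{\frac2{\alpha\rho}}\right\},\qquad \frac13<c_s^2\le1 . \tag{15}
$$

*Along every expanding solution, $a^3\Pi_F(\rho)$ is non-decreasing.*

To prove this, note that $\rho-3p=R/F_R$ determines a unique $R$ exactly when the second condition in Eq. (14) holds. Equation (9) then forces

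$$
X=\tfrac12(\rho+p)F_R,\qquad V=\tfrac12F+pF_R^2 , \tag{16}
$$

and these values satisfy Eq. (8). The condition $X\ge0$ is $p\ge-\rho$. It remains to check the sign of $V$.

If $R\ge0$, then $p\le\rho/3\le p_F$ holds automatically. Also $4p\ge-R/F_R$, so $4V\ge2F-RF_R\ge0$ by Eq. (5c). If $R<0$, the first relation in Eq. (9) shows that $V\ge0$ exactly when $u$ does not exceed its free-roll value at the same $\rho$. Since $3p-\rho=u|R|$ increases with $u$, this is the condition $p\le p_F$. Equation (14) follows.

The bound on $w$ is trivial for $R\ge0$. For $R<0$, set $s=3p-\rho=u|R|$. Equations (9) and (5c) give $p\ge s(u+1)/4$, and so

$$
\rho=3p-s\ge\tfrac14s(3u-1)\ge\tfrac12su .
$$

The two bounds on $w$ follow from $u\ge1$ and from $u\ge s/|R_0|\ge\alpha s$.

The sound speed is $c_s^{-2}=1+2XP_{XX}/P_X$ [14], where $P_{XX}=1/(G_{uu}+2V)>0$. This gives

$$
c_s^{-2}=1+\frac{2F_{RR}(\rho+p)}{1+4pF_{RR}}=3-\frac{2(1-RF_{RR}/F_R)}{1+4pF_{RR}} . \tag{17}
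$$

The denominator equals $2u^2F_{RR}(G_{uu}+2V)$ and is positive, so Eq. (5a) completes the proof of Eq. (15). The last fraction vanishes for free rolling at large $\rho$, so $c_s^2\to1/3$ during hyperkination.

Finally, $d\ln\Pi_F/d\ln a=-3(\rho+p)/(\rho+p_F)\ge-3$, which is the last claim.

Thus no homogeneous state has a ghost or a gradient instability. Moreover, no potential can make the Universe appreciably stiffer than radiation while $\alpha\rho\gg1$.

### 2.3 Full cosmic evolution

Let free rolling begin at the density $\rho_{\rm f}$. We measure the length of hyperkination by

$$
N_{\rm hyp}\equiv\tfrac14\ln(3\alpha\rho_{\rm f}). \tag{18}
$$

For $\alpha\rho_{\rm f}\gg1$ this is the number of e-folds until $y=2/3$, and it agrees with the definition in Ref. [9]. We must show that a field leaving inflation can reach free rolling without losing most of its energy. Consider the potential

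$$
V(\varphi)=\begin{cases}V_0\,(1-e^{\varphi/M})^2, & \varphi<0,\\ 0, & \varphi\ge0,\end{cases} \tag{19}
$$

and define $U_0=U(V_0)$, $\ell=M(U_0/V_0)^{1/4}$ and $c_0=(1-e^{-1})^2\simeq0.40$.

**Result 2.** *Release the field from rest at $\varphi_{\rm i}\le-M$ in the potential (19), and suppose that $\rho_{\rm r}\le\rho$ while $\varphi<0$. The field reaches $\varphi=0$ in finite time, with*

$$
\frac{c_0U_0}{(1+\sqrt3\,\ell)^4}\le\rho_{\rm f}\le U_0 . \tag{20}
$$

*Let $N_{\rm hyp}^{\max}$ be the supremum of $N_{\rm hyp}$ over all potentials $V\ge0$ and all solutions in which free rolling is preceded by accelerated expansion. Then*

$$
\frac14\ln\frac{\alpha}{\alpha_\infty}-0.31\;\le\;N_{\rm hyp}^{\max}\;\le\;\frac14\ln\frac{\alpha}{\alpha_\infty}+0.11 . \tag{21}
$$

*In particular, $N_{\rm hyp}^{\max}$ is infinite if and only if $\alpha_\infty=0$.*

For the proof, Eq. (10) shows that $\Pi>0$ after the release, so $\varphi$ increases. Energy conservation reads $d\rho/d\varphi=-3H\Pi$. We have $\rho\ge u^2V$ from Eq. (10) and $p\le\rho$ from Eq. (15). Therefore

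$$
\Pi=\sqrt{u(\rho+p)}\le\sqrt2\,\rho^{3/4}V^{-1/4}.
$$

Together with $3H\le\sqrt{6\rho}$, this gives

$$
\frac{d}{d\varphi}\,\rho^{-1/4}\le\frac{\sqrt3}{2}\,V^{-1/4}. \tag{22}
$$

This inequality contains no reference to $F$, and it uses no slow-roll approximation.

For $\varphi\le-M$ we have $\rho\ge U(c_0V_0)\ge c_0U_0$, where the second step uses $G\ge0$. For $-M\le\varphi\le0$, concavity of $1-e^{-x}$ gives $V\ge c_0V_0\varphi^2/M^2$. Hence $\int_{-M}^0V^{-1/4}d\varphi\le2M(c_0V_0)^{-1/4}$. Integrating Eq. (22) shows that $\rho$ stays above the lower bound in Eq. (20) as long as $\varphi\le0$. The upper bound holds because $\rho$ decreases.

Suppose that $\varphi$ stayed negative forever. Then $(\varphi,\Pi,\rho_{\rm r})$ would remain in a compact set on which $\dot\rho=-3H\Pi^2/u\le0$. By LaSalle's invariance principle the solution would approach a state with $\Pi=V_\varphi=0$. The only such state in $[\varphi_{\rm i},0]$ has $\varphi=0$ and $\rho=0$, which contradicts the lower bound. This proves Eq. (20).

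Now let $V_0\to\infty$ and $\ell\to0$. The lower bound in Eq. (20) tends to $c_0/(4\alpha_\infty)$. Conversely, acceleration requires $\rho-3p>2\rho$, so Eq. (14) gives $\rho<1/(2\alpha_\infty)$ at that time and afterwards. Equation (21) follows from $\frac14\ln(3c_0/4)>-0.31$ and $\frac14\ln(3/2)<0.11$.

The assumption on the radiation is mild. By Result 1, $\Pi_F^{4/3}/\rho_{\rm r}$ never decreases. By Eq. (13), $\frac12\le y\theta\le\frac32$ whenever $\alpha\rho\ge\frac12$. In that range $\rho/\rho_{\rm r}$ can fall by at most a factor of three. For long hyperkination it is therefore enough that the radiation is produced with $\rho_{\rm r}\le\rho/3$.

For quadratic gravity, Eq. (21) recovers the obstruction of Ref. [9]. For $F_n$ with any $n<2$ the obstruction is gone, and we now check that inflation in these models is standard.

Let $u_0$ be the value of $u$ for a field at rest on the plateau, and put $\mu=M\sqrt{u_0}$. Equation (4) gives $RF_R\le nF$ and $RF_{RR}\le(n-1)F_R$ for $R\ge0$. The first inequality and Eq. (11) imply $U_0\le nu_0^2V_0/(2-n)$, so that

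$$
\ell\le\left(\frac n{2-n}\right)^{1/4}\mu .
$$

The second inequality and Eq. (17) give $c_s^{-2}-1\lesssim\epsilon\,(n-1)/[3(2-n)]$ during slow roll, where $\epsilon=-\dot H/H^2$. Higher kinetic terms are then slow-roll suppressed.

On the plateau the canonical field is $\phi=\sqrt{u_0}\,\varphi$. Since $dU/dV=u^2$, its potential is $U\simeq U_0-2u_0^2V_0e^{\phi/\mu}$. This has the usual exponential plateau predictions [15]. To leading order in the number of e-folds $N_*$,

$$
n_s=1-\frac2{N_*},\qquad r=\frac{8\mu^2}{N_*^2},\qquad A_s=\frac{U_0N_*^2}{12\pi^2\mu^2}. \tag{23}
$$

For any $\alpha$, one can choose $V_0$ and $M$ to obtain prescribed values of $U_0$ and $\mu$. The CMB fixes these two, and $\alpha$ independently fixes the length of hyperkination. For $n=3/2$ and $\mu=1$, Eq. (20) gives

$$
\tfrac14\ln(3\alpha U_0)-1.42\le N_{\rm hyp}\le\tfrac14\ln(3\alpha U_0).
$$

## 3 Gravitational waves

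### 3.1 Tensor perturbations

In the Einstein frame each tensor mode obeys

$$
h''+2\mathcal Hh'+k^2h=0,\qquad \mathcal H=a'/a . \tag{24}
$$

Modes far outside the horizon at the end of inflation are frozen, with power spectrum $\mathcal P_T\simeq2H^2/\pi^2$. We factor out this amplitude and impose $h=1$, $h'=0$ at an initial time $\eta_{\rm i}$.

Define the constant $A=a^2\sqrt{\rho_{\rm r}/3}$. The Friedmann equation becomes

$$
a'=Ab,\qquad b^2=1+\rho/\rho_{\rm r}.
$$

The GW energy density per logarithmic interval is $\mathcal P_T(h'^2+k^2h^2)/(8a^2)$ [2]. The spectrum today is therefore

$$
\Omega_{\rm GW}=\frac{\Omega^0_{\rm r}\,\mathcal P_T(k)}{24}\,T(k),\qquad T(k)\equiv\lim_{\eta\to\infty}\frac{a^2(h'^2+k^2h^2)}{A^2}. \tag{25}
$$

The limit is taken in the radiation era, and we neglect changes in the number of relativistic species. A pure radiation history has $T=1$, so $T$ is the boost of the signal.

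### 3.2 Truncation of the peak for an arbitrary potential

The familiar horizon crossing estimate is $T\sim b^2$, evaluated at $k=\mathcal H$ [16]. Appendix B proves a corresponding inequality. If $\mathcal H$ is non-increasing and tends to zero, then

$$
T(k)\le2\left(1+\frac{k^2}{\mathcal H_{\rm i}^2}\right)\sup_{\eta\ge\eta_{\rm i}}b^2 . \tag{26}
$$

Let reheating be a time at which $\rho=\rho_{\rm r}=\rho_{\rm reh}$ and after which $\rho\le\rho_{\rm r}$. Define

$$
B\equiv\left.\frac3{2y\theta}\right|_{\rho_{\rm reh}},\qquad 1\le B\le\frac32\left[1+(2\alpha\rho_{\rm reh})^{-1/3}\right]. \tag{27}
$$

The inequalities follow from Eq. (13) and $y^3\ge2\alpha\rho$. For $\alpha\rho_{\rm reh}\ll1$ one has $B\simeq\frac32(2\alpha\rho_{\rm reh})^{-1/3}$.

**Result 3.** *Take any admissible $F$, any potential $V\ge0$, and any solution that reheats and has $\ddot a\le0$ from $\eta_{\rm i}$ onwards. Then, for every $k$,*

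$$
T(k)\le2\,(1+B)\left(1+\frac{k^2}{\mathcal H_{\rm i}^2}\right). \tag{28}
$$

Indeed, Eqs. (12) and (13) give $\rho\le\frac34\alpha^{-1/3}\Pi_F^{4/3}$. Before reheating, $\Pi_F^{4/3}/\rho_{\rm r}$ is no larger than its value at reheating, by Result 1. Hence $\rho/\rho_{\rm r}\le B$. After reheating, $\rho/\rho_{\rm r}\le1\le B$. Finally $\mathcal H=\dot a$ is non-increasing, and $\mathcal H=Ab/a\to0$. Equation (26) now gives Eq. (28).

For the modes amplified by inflation, $k\ll\mathcal H_{\rm i}$, the last factor is unity. The boost is then limited by a number that is independent of the potential, the inflationary scale and the frequency. General relativity has no such limit, since there the kination peak keeps growing up to the inflationary cutoff. The next section shows that long hyperkination attains $T=1+B$, so the bound is optimal within a factor of two.

## 4 Analytical solution

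### 4.1 Solving the background

During free rolling $Q=a^3\Pi$ is constant. Including the radiation, the exact Friedmann equation is

$$
a'^2=A^2\left(1+\theta\,\frac{a_*^2}{a^2}\right),\qquad a_*=\frac{Q}{\sqrt6A},\qquad y=\frac{(\alpha Q^2)^{1/3}}{a^2}. \tag{29}
$$

We consider modes that are frozen when free rolling begins, $k\ll\mathcal H_{\rm f}$. For these we may continue Eq. (29) back to $a=0$ at $\eta=0$ and use the regular solution with $h(0)=1$. This standard initial condition is the only approximation in this section.

Since $\Pi^{4/3}/\rho_{\rm r}$ is constant, $b^2$ decreases from $1+B$ to $1$, where $B=Q^{4/3}/(4\alpha^{1/3}A^2)$ agrees with Eq. (27). The two characteristic wavenumbers are

$$
k_{\rm reh}\equiv\frac A{a_*},\qquad k_{\rm kin}\equiv Bk_{\rm reh}=\frac{\sqrt6}4\left(\frac Q\alpha\right)^{1/3}. \tag{30}
$$

### 4.2 The transfer function

**Result 4.** *For every admissible $F$ and every $k>0$, the regular solution on the background (29) satisfies*

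$$
\left|\sqrt{T}-1\right|\le\frac k{k_{\rm reh}},\qquad \left|\ln\frac{T}{1+B}\right|\le\frac{k_{\rm kin}}k . \tag{31}
$$

*As $k_{\rm reh}/k\to0$ and $k/k_{\rm kin}\to0$, uniformly in $F$,*

$$
\frac{k_{\rm reh}}k\,T(k)\to\frac4\pi . \tag{32}
$$

We derive Eq. (31) here and leave Eq. (32) to Appendix B. Let $v=ah$ and $Z=e^{ik\eta}(v'-ikv)$. The mode equation gives

$$
Z'=a''he^{ik\eta},\qquad Z(0)=A\sqrt{1+B},\qquad |Z(\infty)|^2=A^2T .
$$

Integrating, and using $\int db=1-\sqrt{1+B}$, we find

$$
\frac{Z(\infty)}A=1+\int\left(he^{ik\eta}-1\right)db .
$$

The quantity $h'^2+k^2h^2$ decreases from $k^2$, so $|he^{ik\eta}-1|\le k\eta$. An integration by parts and the bound $\theta\le1$ then give

$$
\left|\sqrt T-1\right|\le k\int_0^\infty(b-1)\,d\eta\le\frac kA\int_0^\infty\left(1-\frac a{\sqrt{a^2+a_*^2}}\right)da=\frac k{k_{\rm reh}} .
$$

For the plateau, note that $(|Z|^2)'=2(a''/a)vv'$ and $2|vv'|\le|Z|^2/k$. Hence

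$$
\left|\ln\frac T{1+B}\right|\le\frac1k\int_0^\infty\left|\frac{a''}a\right|d\eta .
$$

Here $|a''/a|=a^2(3p-\rho)/6$ and $d\eta\le\sqrt3\,da/(a^2\sqrt\rho)$. Using Eq. (15) and $\rho\le Q^2/(2a^6)$,

$$
\int_0^\infty\left|\frac{a''}a\right|d\eta\le\frac{\sqrt6}6\int_0^\infty\min\left\{\frac1{\sqrt\alpha},\frac Q{a^3}\right\}da=k_{\rm kin},
$$

which proves the second inequality.

## 5 Gravitational wave observations

### 5.1 Gravitational wave spectrum

For $B\gg1$, Eqs. (25), (31) and (32) give

$$
\Omega_{\rm GW}(f)\simeq\frac{\Omega_{\rm r}^0\mathcal P_T}{24}\times\begin{cases}1, & f\ll f_{\rm reh},\\[2pt] \dfrac4\pi\dfrac f{f_{\rm reh}}, & f_{\rm reh}\ll f\ll f_{\rm kin},\\[6pt] 1+B, & f_{\rm kin}\ll f\ll f_{\rm f},\end{cases} \tag{33}
$$

where

$$
f_{\rm reh}\simeq\frac{(\rho_{\rm r}^0\rho_{\rm reh})^{1/4}}{2\pi\sqrt3}\simeq1.4\times10^{-8}\,{\rm Hz}\;\frac{\rho_{\rm reh}^{1/4}}{\rm GeV},\qquad f_{\rm kin}=Bf_{\rm reh},\qquad f_{\rm f}\simeq\tfrac23e^{N_{\rm hyp}}f_{\rm kin}. \tag{34}
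$$

The truncated peak of Ref. [9] thus follows from the action (1), for every admissible $F$ that allows long hyperkination.

The upper plateau agrees with Ref. [9] under the identification $B=1/\Omega_{\rm r}^{\rm end}$, where $\Omega_{\rm r}^{\rm end}$ is the initial radiation fraction. The other two branches correct its normalisation. The sudden matching used there overestimates the linear branch by a factor $3\pi/8$ and the lower plateau by a factor $\pi^2/8$.

### 5.2 Dark radiation from the inflaton

Inflaton fluctuations also contribute to dark radiation. Eröncel et al. [6] computed the contribution of modes that enter the horizon during kination. We extend their argument to the modes that enter during hyperkination. Unlike Results 1–4, this is a leading-order estimate in linear perturbation theory.

The curvature perturbation has the action $\frac12\int z^2[\mathcal R'^2-c_s^2(\nabla\mathcal R)^2]$, with $z^2=2\epsilon a^2/c_s^2$ [14]. During hyperkination $z^2=12a^2$ and $\mathcal R\propto\sin(c_sk\eta)/(c_sk\eta)$. Inside the horizon, the energy density per logarithmic interval is then $2\rho\,\mathcal P_{\mathcal R}$. The number of quanta is adiabatically conserved while $c_s$ rises from $1/\sqrt3$ to $1$, which multiplies their energy by $\sqrt3$. Therefore

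$$
\frac{\rho_{\delta\varphi}}{\rho_{\rm r}}\simeq2\sqrt3\,B\int_{k_{\rm kin}}^{\mathcal H_{\rm f}}\mathcal P_{\mathcal R}\,d\ln k . \tag{35}
$$

For the potential (19), a mode that exits $N$ e-folds before the end of inflation has $\mathcal P_{\mathcal R}\simeq\mathcal P_TN^2/(8\mu^2)$. The integral is then approximately $\mathcal P_TN_{\rm hyp}^3/(24\mu^2)$. Let $h_0$ be the dimensionless Hubble constant. Using $h_0^2\Omega^0_{\delta\varphi}=5.6\times10^{-6}\Delta N_{\rm eff}$ [2], the height of the plateau is

$$
h_0^2\Omega_{\rm GW}^{\rm hyp}\simeq1.6\times10^{-6}\,\frac{\mu^2\,\Delta N_{\rm eff}}{N_{\rm hyp}^3}. \tag{36}
$$

With $\Delta N_{\rm eff}\lesssim0.3$ [6], this is far stronger than the bound of about $10^{-6}$ from gravitons alone. It still leaves room for a detection.

### 5.3 Parameter space and detectability

As an example, take $n=3/2$, $\mu=1$ and $N_*=60$. With $A_s=2.1\times10^{-9}$, Eq. (23) gives

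$$
U_0\simeq6.9\times10^{-11},\qquad n_s\simeq0.967,\qquad r\simeq2.2\times10^{-3}.
$$

Choose $\alpha^{-1/4}=10$ TeV and $\rho_{\rm reh}^{1/4}=0.5$ GeV, which is well above the BBN scale. The formulae above then give the following values.

| Quantity | Value |
|---|---|
| $N_{\rm hyp}$ | between $26.1$ and $27.6$ |
| $B$ | $6.5\times10^5$ |
| $f_{\rm reh}$ | $7\times10^{-9}$ Hz |
| $f_{\rm kin}$ | $4.5$ mHz |
| $h_0^2\Omega_{\rm GW}^{\rm hyp}$ | $5\times10^{-12}$ |
| $\Delta N_{\rm eff}$ | about $0.06$ |

The knee lies in the LISA band, and the plateau extends to about a gigahertz. Its height is more than an order of magnitude above the best power-law integrated sensitivity of LISA, which is of order $10^{-13}$ or below when foregrounds are ignored [17]. The plateau also covers the DECIGO, BBO and ET bands. Changes in the number of relativistic species lower the amplitude by a factor of about two.

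The example is not finely tuned. At fixed inflationary parameters, the height scales as $(\alpha\rho_{\rm reh})^{-1/3}$ and the knee frequency as $\alpha^{-1/3}\rho_{\rm reh}^{-1/12}$.

## 6 Discussion and conclusions

In Palatini gravity, the density at which hyperkination ends is fixed by the minimum of $F$ at negative curvature. The highest density of inflation is fixed by $F_{RR}$ at large positive curvature. The longest possible hyperkination is $\frac14\ln(\alpha/\alpha_\infty)$, up to the constants in Eq. (21). This is negligible for quadratic gravity and unbounded for every admissible subquadratic theory. The models of Eqs. (4) and (19) realise inflation, long hyperkination, kination and radiation domination with one field and constant couplings.

The truncation of the GW peak is also more general than its original derivation. It holds for every non-negative potential as long as the expansion decelerates after inflation. The boost never exceeds $2(1+B)$ for modes frozen by inflation, and long hyperkination reaches half of this value.

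Some matters are not settled here.

- We have not specified how the radiation is produced, and we have treated it as exactly traceless.
- The hierarchy $\alpha U_0\gg1$ is an input, as it is in Ref. [9], and we have not studied its radiative stability. In our example $V_0$ and $M$ are very large in units of the present Planck mass. They are modest in units of the Jordan frame Planck mass during inflation, since $u_0^2V_0\simeq U_0/3$ and $M\sqrt{u_0}=\mu$.
- Palatini theories induce contact interactions among matter fields [18], so laboratory data will limit how low $\alpha^{-1/4}$ can be.
- Equation (36) ignores the steepening of sound waves into shocks [19], which can occur during long hyperkination.

A detection of the knee and the plateau would determine the combinations of $\alpha$, $\rho_{\rm reh}$ and $\mathcal P_T$ in Eqs. (33) and (34). Together with a CMB measurement of $r$, it would measure the minimum of the gravitational Lagrangian, $F(R_0)=-1/(2\alpha)$.

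## Appendix A: Estimates for the freely rolling field

Write $G=u^2W(\omega)$, where $\omega=1/u=F_R$ and $W=(RF_R-F)/2$. Then

$$
W(1)=W_\omega(1)=0,\qquad W(0)=\frac1{4\alpha},\qquad W_{\omega\omega}=\frac1{2F_{RR}} .
$$

The function $W$ decreases on $(0,1)$, so $W\le1/(4\alpha)$ there. The function $W_{\omega\omega}$ is non-decreasing, and hence so is

$$
\frac{W(\omega)}{(1-\omega)^2}=\int_0^1(1-t)\,W_{\omega\omega}\big(1-t(1-\omega)\big)\,dt .
$$

This ratio is therefore at least $W(0)$. For $u\ge1$ we obtain

$$
\frac{(u-1)^2}{4\alpha}\le G(u)\le\frac{u^2}{4\alpha}. \tag{A1}
$$

By Eq. (10), $\theta=\min_{u\ge1}[1/u+2\alpha G/y^3]$. The choice $u=1$ gives $\theta\le1$. For $y\ge1$ the choice $u=y$ gives $\theta\le3/(2y)$, and for $y<1$ this bound follows from $\theta\le1$.

For the lower bound, the first term alone is at least $1/(1+y)$ when $u\le1+y$. When $u=1+ty$ with $t>1$, Eq. (A1) shows that the bracket is at least

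$$
\frac{1/t+t^2/2}{1+y}>\frac1{1+y}.
$$

Finally, the substitution $u=ty$ gives $y\theta\ge\min_{t>0}[1/t+(t-1/y)^2/2]$, which tends to $3/2$ as $y\to\infty$. This proves Eq. (13).

## Appendix B: Estimates for the mode functions

Throughout this appendix $\mathcal H$ is positive, non-increasing and tends to zero.

**Evolution inside the horizon.** Define

$$
E=a^2(h'^2+k^2h^2),\qquad L=E+2\mathcal Ha^2hh' .
$$

Equation (24) gives $L'=2\mathcal H'a^2hh'$. We also have $2a^2|hh'|\le E/k$. When $\mathcal H<k$ it follows that

$$
|L-E|\le\frac{\mathcal H}kE,\qquad |(\ln L)'|\le\frac{-\mathcal H'}{k-\mathcal H}.
$$

Thus $L$ and $E$ converge to a common limit $E_\infty=A^2T$. At any time with $\mathcal H<k$,

$$
\left(1-\frac{\mathcal H}k\right)L\le E_\infty\le\frac L{1-\mathcal H/k}. \tag{B1}
$$

**Proof of Eq. (26).** The ratio $\zeta=-h'/h$ starts from $\zeta=0$, $\zeta'=k^2$ and obeys

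$$
\zeta'=k^2+\zeta^2-2\mathcal H\zeta,\qquad \zeta''=2(\zeta-\mathcal H)\zeta'-2\mathcal H'\zeta .
$$

The last term is non-negative while $\zeta\ge0$, so $\zeta'$ stays positive. Hence $\zeta$ meets $\mathcal H$ at a first time $\eta_1$, before any zero of $h$. At that time $\zeta'=k^2-\mathcal H_1^2>0$, so $\mathcal H_1<k$.

Let $\kappa=\sup a'=A\sup b$ and define $Y=(ah'+\kappa h)^2+k^2a^2h^2$. Equation (24) gives

$$
Y'=2(\kappa-a')\left[h'(ah'+\kappa h)-k^2ah^2\right].
$$

On $[\eta_{\rm i},\eta_1]$ we have $h>0$, $h'\le0$ and $ah'+\kappa h\ge ah(\mathcal H-\zeta)\ge0$. Therefore $Y'\le0$, and

$$
k^2a_1^2h_1^2\le Y(\eta_{\rm i})=\kappa^2+k^2a_{\rm i}^2\le\kappa^2\left(1+\frac{k^2}{\mathcal H_{\rm i}^2}\right).
$$

At $\eta_1$ one has $L=a_1^2h_1^2(k^2-\mathcal H_1^2)$. Equation (B1) then gives

$$
E_\infty\le k(k+\mathcal H_1)\,a_1^2h_1^2\le2k^2a_1^2h_1^2 .
$$

Dividing by $A^2$ proves Eq. (26).

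**Proof of Eq. (32).** Set $x=k\eta$ and $\hat a=a\sqrt{k/(Aa_*)}$. Equations (29) and (30) become

$$
\left(\frac{d\hat a}{dx}\right)^2=\frac{k_{\rm reh}}k+\frac\theta{\hat a^2},\qquad y=\frac{3k}{2k_{\rm kin}\hat a^2}.
$$

By Eq. (13),

$$
\frac1{\hat a^2+3k/(2k_{\rm kin})}\le\left(\frac{d\hat a}{dx}\right)^2\le\frac{k_{\rm reh}}k+\frac1{\hat a^2}.
$$

These bounds do not involve $F$. In the stated limit they give $\hat a\to\sqrt{2x}$ and $\mathcal H/k\to1/(2x)$ for every $x>0$.

The regular mode solves the Volterra equation

$$
h(x)=1-\int_0^xK(x,t)\,h(t)\,dt,\qquad K(x,t)=\int_t^x\frac{\hat a^2(t)}{\hat a^2(\tau)}\,d\tau .
$$

Since $0\le K\le x-t$, its Neumann series is dominated by that of $\cosh x$. Dominated convergence gives $h\to J_0(x)$. Applied to $dh/dx=-\hat a^{-2}\int_0^x\hat a^2h\,dt$, it also gives $dh/dx\to-J_1(x)$. At fixed $x$, therefore,

$$
\frac{k_{\rm reh}}k\,\frac E{A^2}=\hat a^2\left[\left(\frac{dh}{dx}\right)^2+h^2\right]\to2x\left[J_0^2(x)+J_1^2(x)\right].
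$$

By Eq. (B1), the ratio $E_\infty/E(x)$ is $1+O(1/x)$ in this limit. Letting $x\to\infty$ gives $4/\pi$, which is Eq. (32).
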